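\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dF}{\mathrm{d}_F}
\newcommand{\eps}{\epsilon}

\title{A short proof of $(2+\eps)$-ANN for time series\\ under the Fr\'echet distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main theorem of Driemel and Psarros on near neighbor searching under the continuous Fr\'echet distance: $n$ time series of complexity $m$ can be stored in space $n\cdot\OO\left(\frac{m}{k\eps}\right)^k$ so that queries of complexity $k\le m$ are answered with approximation factor $2+\eps$. Earlier proofs rest on the theory of signatures, together with tight matchings or straightenings. Ours uses a single operation, the deletion of a short edge that is no longer than its two neighbors, and two elementary lemmas about it. A query is one dictionary lookup and takes $\OO(k)$ time, where the original theorem allows $\OO(k\cdot 2^k)$. The same lemmas also give their $(5+\eps)$-approximation in space $n\cdot\OO(1/\eps)^k+\OO(nm)$, with the factor lowered to $3+\eps$.
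\end{abstract}

\section{Introduction}

Near neighbor searching under the continuous Fr\'echet distance is delicate even for curves in $\RR$, also called time series. A query may contain small zigzags anywhere along a long edge of its near neighbor. A table of all nearby queries on a grid therefore grows with the arclength of the input. Driemel and Psarros~\cite{DP} showed that this dependence can be avoided, and the purpose of this paper is to prove their result with as little machinery as possible. We first define the problem.

\begin{definition}[Fr\'echet distance]
A \emph{traversal} of a polygonal curve $\pi:[0,1]\to\RR$ is a function $\pi\circ f$, where $f:[0,1]\to[0,1]$ is continuous, non-decreasing and onto. The distance $\dF(\pi,\tau)$ is the least $\delta$ for which $\pi$ and $\tau$ have traversals that differ by at most $\delta$ at all times.
\end{definition}

\begin{definition}[$c$-ANN problem]
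Given a set $\Pi$ of $n$ curves, a radius $r>0$ and a factor $c>1$, build a data structure that answers a query curve $\tau$ either with a curve $\pi\in\Pi$ such that $\dF(\pi,\tau)<cr$, or with ``no''. The answer ``no'' is allowed only if $\dF(\pi,\tau)>r$ for all $\pi\in\Pi$.
\end{definition}

\subsection{Previous work}

Let $m$ and $k$ bound the complexity of the input curves and of the queries. The main theorem of~\cite{DP} gives, for $\eps\in(0,1]$, a $(2+\eps)$-ANN data structure with space $n\cdot\OO\left(\frac{m}{k\eps}\right)^k$, expected preprocessing time $\OO(nm)\cdot\OO\left(\frac{m}{k\eps}\right)^k$ and query time $\OO(k\cdot2^k)$. The same paper gives a $(5+\eps)$-ANN data structure with space $n\cdot\OO(1/\eps)^k+\OO(nm)$, expected preprocessing time $\OO(nm)\cdot\OO(1/\eps)^k$ and query time $\OO(k)$. It also contains a hashing scheme and cell-probe lower bounds, which we do not revisit.

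Bringmann, Driemel, Nusser and Psarros~\cite{BDNP} improved both data structures. Within the first space bound they obtain factor $2+\eps$ with query time $\OO(k)$, and factor $1+\eps$ with query time $\OO(1)^k$. Within the second they obtain factor $3+\eps$ with query time $\OO(k)$. Thus the bounds in this paper are known, and our contribution is the proof.

\subsection{Known techniques}

The outline of our data structure is that of~\cite{DP,BDNP}, and of Filtser, Filtser and Katz~\cite{FFK} for the discrete Fr\'echet distance. One stores the answers for a set of candidate curves on a grid. A query is simplified, rounded and looked up. The difficulty is to show that simplifying does not spoil the approximation factor, and that few candidates suffice.

For this, \cite{DP} uses the \emph{signatures} of Driemel, Krivo\v{s}ija and Sohler~\cite{DKS}, a vertex-deletion theorem from~\cite{DKS}, and a construction of \emph{tight matchings} in the free space diagram. The deletion theorem has a long proof, which Blank and Driemel~\cite{BD} shortened using coupled visiting orders. The analysis in~\cite{BDNP} combines signatures with \emph{straightenings}, visiting orders and a matching construction for approximately monotone curves.

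We use none of these results, but our two lemmas have close relatives among them. Lemma~\ref{lem:cancel} corresponds to the fact from~\cite{BDNP} that a curve close to a straightening of $\tau$ is close to $\tau$. Lemma~\ref{lem:near} corresponds to the fact from~\cite{DKS} that signature vertices lie, in order, near vertices of any nearby curve; assigning such a vertex to an endpoint of its matched edge appears in~\cite{BD}. The deletion step is also old. It is the four-point rule of rainflow counting~\cite{AGRB} with a length threshold, and similar contractions are used in~\cite{DKS} to construct signatures.

\subsection{Preliminaries}

We write $\langle x_1,\dots,x_m\rangle$ for the curve that linearly interpolates $x_1,\dots,x_m\in\RR$. Its \emph{vertices} are its two endpoints and its turning points. They can be found in linear time, and their number is the \emph{complexity} of the curve. Consecutive vertices bound an \emph{edge}; a constant curve has one edge, of length zero. Ascending and descending edges alternate. Hence, viewing edges as intervals of $\RR$, \emph{the shorter of two neighboring edges is contained in the longer}.

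We use the triangle inequality for $\dF$, and the algorithm of Alt and Godau~\cite{AG}, which decides in $\OO(mk)$ time whether curves of complexities $m$ and $k$ are within a given Fr\'echet distance. Linear interpolation shows that
\begin{equation}\label{eq:move}
\dF(\langle x_1,\dots,x_m\rangle,\langle y_1,\dots,y_m\rangle)\le\max_i|x_i-y_i|.
\end{equation}
The model of computation is that of~\cite{DP}: a real RAM with the floor function and perfect hashing~\cite{FKS}. A dictionary for $N$ keys, each a sequence of at most $k$ integers, takes $\OO(kN)$ space and expected construction time, and $\OO(k)$ time per lookup. By scaling, we assume $r=1$.

\subsection{Our contributions}

Section~\ref{sec:main} proves the following theorem.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$, the $(2+\eps)$-ANN problem for $n$ time series of complexity at most $m$ and queries of complexity at most $k$ can be solved with space $n\cdot\OO\left(\frac{m+k}{k\eps}\right)^k$, expected preprocessing time $\OO(nm)\cdot\OO\left(\frac{m+k}{k\eps}\right)^k$ and query time $\OO(k)$.
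\end{theorem}

The bounds in~\cite{DP} tacitly assume $k=\OO(m)$, in which case $m+k$ can be replaced by $m$. So Theorem~\ref{thm:main} contains their main theorem. Section~\ref{sec:small} derives a second theorem, which contains their $(5+\eps)$ result.

\begin{theorem}\label{thm:small}
In the same setting, the $(3+\eps)$-ANN problem can be solved with space $n\cdot\OO(1/\eps)^k+\OO(nm)$, expected preprocessing time $\OO(nm)\cdot\OO(1/\eps)^k$ and query time $\OO(k)$.
\end{theorem}

The simplification comes from treating one zigzag at a time. Earlier proofs construct a matching between two whole approximately monotone curves. We take a given matching and insert one zigzag into it, which needs only the intermediate value theorem. Moreover, we never describe the shape of the simplified curve, so its two ends need no special treatment. It is enough to know that nothing more can be deleted.

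\subsection{Residues}

\begin{definition}[$\delta$-residue]
Let $\delta>0$ and let $a,b,c,d$ be consecutive vertices of a curve. The edge $bc$ is \emph{$\delta$-cancellable} if
\[
|b-c|\le\min\{2\delta,\ |a-b|,\ |c-d|\}.
\]
To \emph{cancel} it is to delete $b$ and $c$. A \emph{$\delta$-residue} of $\tau$ is a curve obtained from $\tau$ by cancelling $\delta$-cancellable edges until none is left.
\end{definition}

Up to reflection, a cancellable edge satisfies $a\le c<b\le d$. So the new edge $ad$ contains the three edges it replaces, and directions still alternate.

A $\delta$-residue can be computed in linear time. Push the vertices onto a stack in order, and after each push cancel the second-to-last edge on the stack for as long as it is $\delta$-cancellable. No other edge on the stack can have become cancellable, and each vertex is deleted at most once.

\section{A $(2+\eps)$-approximation for time series}\label{sec:main}

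\subsection{Two properties of residues}

The first lemma says that the cancelled zigzags can be put back at no cost.

\begin{lemma}\label{lem:cancel}
If $\tau'$ is a $\delta$-residue of $\tau$, then every curve $\pi$ satisfies
\[
\dF(\pi,\tau)\le\max\{\delta,\ \dF(\pi,\tau')\}.
\]
In particular, taking $\pi=\tau'$ gives $\dF(\tau',\tau)\le\delta$.
\end{lemma}

\begin{proof}
By induction it suffices to prove the inequality when $\tau'$ arises from $\tau$ by one cancellation, say with $a\le c<b\le d$. Let $\rho$ be the right-hand side, and traverse $\pi$ and $\tau'$ within distance $\rho$ of each other. On its edge $ad$, the curve $\tau'$ passes $c$ at some time $s$ and $b$ at some later time $s'$. Thus $\pi(s)\le c+\rho$ and $\pi(s')\ge b-\rho$. Since $b-c\le2\rho$, the intermediate value theorem gives a time $t\in[s,s']$ with
\[
b-\rho\le\pi(t)\le c+\rho .
\]
All of $[c,b]$ is within $\rho$ of $\pi(t)$, and $\tau'(t)\in[c,b]$. Pause $\pi$ at time $t$, while the other curve goes from $\tau'(t)$ up to $b$, down to $c$, and back up to $\tau'(t)$. Then resume. This traverses $\pi$ and $\tau$ within distance $\rho$.
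\end{proof}

The second lemma says that a residue cannot turn in the middle of a long edge of a nearby curve. A sequence of edges of $\pi$ is \emph{ordered} if it follows their order along $\pi$, with repetitions allowed.

\begin{lemma}\label{lem:near}
Let $\dF(\pi,\tau)\le\delta$, and let $v_1,\dots,v_\ell$ be the vertices of a $\delta$-residue $\tau'$ of $\tau$. There is an ordered sequence $e_1,\dots,e_\ell$ of edges of $\pi$ such that each $v_i$ is within $3\delta$ of an endpoint of $e_i$.
\end{lemma}

\begin{proof}
Traverse $\pi$ and $\tau$ within distance $\delta$. The $v_i$ are vertices of $\tau$, visited at times $0=t_1<\dots<t_\ell=1$. Let $e_i$ be the edge that $\pi$ is traversing at time $t_i$, the earlier one in case of a tie. This sequence is ordered. Call $[t_i,t_{i+1}]$ the \emph{span} of the edge $v_iv_{i+1}$. Then
\begin{equation}\label{eq:span}
\text{during the span of an edge of $\tau'$, the curve $\tau$ stays inside that edge.}
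\end{equation}
Indeed, this holds before any cancellation, and each new edge contains the three it replaces.

Fix $v=v_i$, and let $\pi$ traverse $e_i$ from $p$ to $q$ during $[s,s']$. By reflection, assume $p\le q$. Suppose that $v$ is farther than $3\delta$ from both $p$ and $q$. As $v$ is within $\delta$ of $[p,q]$, we have $p+3\delta<v<q-3\delta$, and so
\begin{equation}\label{eq:ends}
\tau(s)<v-2\delta\qquad\text{and}\qquad\tau(s')>v+2\delta .
\end{equation}
In particular $s<t_i<s'$, so $\tau'$ has two edges at $v$. Let $f$ be the descending one. If $f$ ends at $v$, then $\tau\ge v$ during its span by~\eqref{eq:span}, so the span begins after $s$. If $f$ begins at $v$, then $\tau\le v$ during its span, so the span ends before $s'$. In both cases the span lies in $(s,s')$. There $\pi$ is non-decreasing, so $\tau$ cannot drop by more than $2\delta$. Hence $f$ has length at most $2\delta$, and $f\subseteq[v-2\delta,v+2\delta]$.

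Starting from $f$, move to a strictly shorter neighboring edge of $\tau'$ for as long as there is one. Each edge visited is contained in the previous one, hence in $f$. By~\eqref{eq:span} and~\eqref{eq:ends}, its span contains neither $s$ nor $s'$. Since neighboring spans touch, all these spans lie in $(s,s')$. So the edge where we stop is neither the first nor the last edge of $\tau'$. It is no longer than $2\delta$ and no longer than its two neighbors. It is therefore $\delta$-cancellable, a contradiction.
\end{proof}

\subsection{The data structure}\label{sec:ds}

\paragraph{The data structure}
Let $w=\eps/2$. A \emph{candidate} for $\pi\in\Pi$ is a sequence $u_1,\dots,u_\ell$ of points of the grid $w\ZZ$, with $2\le\ell\le k$, for which $\pi$ has an ordered sequence of edges $e_1,\dots,e_\ell$ such that each $u_i$ is within $4$ of an endpoint of $e_i$. For every $\pi\in\Pi$, enumerate the candidates and keep those with
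\begin{equation}\label{eq:test}
\dF(\pi,\langle u_1,\dots,u_\ell\rangle)\le2+w/2 .
\end{equation}
Store each of them as a key in a dictionary $\HH$, with a pointer to $\pi$. If a key arises more than once, keep any one pointer.

\paragraph{The query algorithm}
Given $\tau$, compute a $1$-residue $\tau'$. Round each vertex of $\tau'$ to a nearest point of $w\ZZ$, and look up the resulting sequence in $\HH$. Return the stored curve if there is one, and ``no'' otherwise.

\subsection{Analysis}

\begin{lemma}\label{lem:correct}
If the query algorithm returns $\pi$, then $\dF(\pi,\tau)<2+\eps$. If some $\pi\in\Pi$ has $\dF(\pi,\tau)\le1$, then the algorithm returns a curve.
\end{lemma}

\begin{proof}
Let $\kappa$ be the curve interpolating the rounded sequence. By~\eqref{eq:move}, $\dF(\tau',\kappa)\le w/2$.

If $\pi$ is returned, then~\eqref{eq:test} gives $\dF(\pi,\tau')\le2+w$. By Lemma~\ref{lem:cancel}, $\dF(\pi,\tau)\le2+w<2+\eps$.

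Now let $\dF(\pi,\tau)\le1$. By Lemma~\ref{lem:near}, the rounded sequence is a candidate for $\pi$, because $3+w/2\le4$. By Lemma~\ref{lem:cancel},
\[
\dF(\pi,\kappa)\le\dF(\pi,\tau)+\dF(\tau,\tau')+\dF(\tau',\kappa)\le1+1+w/2 .
\]
So the sequence passes the test~\eqref{eq:test}, and it is a key of $\HH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:correct} gives correctness, and each step of a query takes $\OO(k)$ time. An input curve has at most $\binom{m+k}{k}$ ordered sequences of at most $k$ edges. For each edge, at most $2(8/w+1)\le34/\eps$ grid points are within $4$ of an endpoint. Running through these choices lists all candidates for the curve, and the list has length at most
\[
N=\binom{m+k}{k}\left(\frac{34}{\eps}\right)^k\le\left(\frac{34\,\mathrm{e}\,(m+k)}{k\eps}\right)^k .
\]
Generating and testing one candidate takes $\OO(mk)$ time. So the expected preprocessing time is $\OO(nmkN)$, and the space, including the input, is $\OO(nkN+nm)$. Since $k\le2^k$ and $m\le N$, the stated bounds follow.
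\end{proof}

\section{Making the number of keys independent of $m$}\label{sec:small}

To prove Theorem~\ref{thm:small}, we generate the candidates from a short curve near $\pi$. We use a version of the greedy simplification of van de Kerkhof et al.~\cite{KKLMW}, which moves only when it has to. If $\pi$ has vertices $x_1,\dots,x_m$, let $y_1=x_1$, and for $i>1$ let $y_i$ be the point of $[x_i-1,x_i+1]$ closest to $y_{i-1}$. The curve $\pi^*=\langle y_1,\dots,y_m\rangle$ is computed in $\OO(m)$ time, and $\dF(\pi,\pi^*)\le1$ by~\eqref{eq:move}.

\begin{lemma}\label{lem:lazy}
If $\dF(\pi,\tau)\le1$ for a curve $\tau$ of complexity at most $k$, then $\pi^*$ has at most $k$ edges.
\end{lemma}

\begin{proof}
Traverse $\pi$ and $\tau$ within distance $1$, and let $z_i$ be the position of $\tau$ when $\pi$ reaches $x_i$. If $y_i>y_{i-1}$, then $y_i=x_i-1\le z_i$. If $y_i<y_{i-1}$, then $y_i=x_i+1\ge z_i$. Thus $\tau$ visits, in order, a point at or above the end of each ascending edge of $\pi^*$ and a point at or below the end of each descending edge. If $\pi^*$ has $h$ edges, these $h$ points go strictly up and down in alternation. So $\tau$ has at least $h-1$ edges, and $h\le k$.
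\end{proof}

\paragraph{The data structure}
Discard every $\pi\in\Pi$ for which $\pi^*$ has more than $k$ edges. For the others, proceed as in Section~\ref{sec:ds}, but define the candidates using the edges of $\pi^*$ and radius $7$ instead of $4$. The test~\eqref{eq:test} is still made against $\pi$, now with threshold $3+w/2$.

\paragraph{The query algorithm}
Proceed as before, with a $2$-residue $\tau'$ of $\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
If $\pi$ is returned, then $\dF(\pi,\tau')\le3+w$, and Lemma~\ref{lem:cancel} gives $\dF(\pi,\tau)\le3+w<3+\eps$.

Now let $\pi\in\Pi$ satisfy $\dF(\pi,\tau)\le1$. By Lemma~\ref{lem:lazy}, $\pi$ was not discarded. Since $\dF(\pi^*,\tau)\le2$ and $6+w/2\le7$, Lemma~\ref{lem:near} with $\delta=2$ shows that the rounded sequence is a candidate. By Lemma~\ref{lem:cancel}, its curve is within $1+2+w/2$ of $\pi$, so it is a key of $\HH$.

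Each remaining curve has $N\le\binom{2k}{k}\cdot\OO(1/\eps)^k=\OO(1/\eps)^k$ candidates. As before, the expected preprocessing time is $\OO(nmkN)$, the space is $\OO(nkN+nm)$, and a query takes $\OO(k)$ time.
\end{proof}

\section{Conclusions}

Both constant-factor data structures of~\cite{DP} follow from two facts about cancelling short edges. A cancelled zigzag can be restored during a single pause of the other curve, and a turn in the middle of a long edge of a nearby curve always reveals an edge to cancel. Both arguments use the order of the real line, so they do not extend as they stand to curves in the plane.

\end{document}
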